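\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\HH}{{\bf H}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dv}{{\rm div}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\X}{{\cal X}}
\newcommand{\OO}{{\cal O}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\Large\bf THE VAINSHTEIN MECHANISM\\[4pt] IN BRANE INDUCED GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct exact static solutions of the full nonlinear Dvali-Gabadadze-Porrati equations for weak sources, with no symmetry assumption and with estimates uniform in the graviton mass parameter $m$. As $m\to0$, the metric of the brane converges to a solution of Einstein's equations. This proves, for such sources, the continuity conjecture of Deffayet, Dvali, Gabadadze and Vainshtein. We also match the Einstein, scalar-tensor and five-dimensional zones, and show that the mass at infinity is not screened. The main step is to keep a 2-Hessian equation for the bending of the brane in a weighted ellipticity class which does not degenerate as $m\to0$.
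\end{abstract}

\section{Introduction}

This paper is about the field of an isolated body in the theory of gravity introduced in 2000 by Dvali, Gabadadze and Porrati \cite{DGP}. The field equations are
\begin{equation}\label{DGP}
\Ric(g)=0\ \hbox{ in } \R\times\HH,\qquad
G(\gamma)+m(K-H\gamma)=T\ \hbox{ on }\R\times\p\HH .
\end{equation}
Here $\HH=\{X=(x,y):x\in\R^3,\ y\ge0\}$, and the unknown is a static Lorentzian metric $g=-N^2dt^2+\bar g$ on the bulk $\R\times\HH$. The boundary is called the brane. Its induced metric is $\gamma=-N^2dt^2+\bar\gamma$, with Einstein tensor $G(\gamma)$. Its second fundamental form is $K=\frac12{\cal L}_\nu g$, where $\nu$ is the outward unit normal, and $H=\tr_\gamma K$. The tensor $T$ is the energy-momentum tensor of matter on the brane. The number $m>0$ acts as a graviton mass.

At $m=0$ the second equation in (\ref{DGP}) is Einstein's equation. Nevertheless, solutions of the linearized system do not converge to solutions of linearized general relativity as $m\to0$: the Newtonian attraction stays too large by a factor $4/3$. This is the discontinuity of van Dam, Veltman and Zakharov \cite{vDV,Z}. Vainshtein \cite{V} proposed in 1972 that in massive gravity the nonlinear terms remove it, inside a radius which tends to infinity as $m\to0$. Boulware and Deser \cite{BD} doubted that his inner solution extends to an asymptotically flat one. Deffayet, Dvali, Gabadadze and Vainshtein \cite{DDGV} posed the problem for the covariant system (\ref{DGP}). They conjectured that a static source has a field which is continuous at $m=0$ and which matches the five-dimensional Schwarzschild field at infinity.

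The evidence so far has been of three kinds. There are exact solutions with much symmetry, such as cosmologies and domain walls \cite{DDGV,DGPR}, but they do not describe an isolated body. There are approximate solutions, due to Gruzinov \cite{Gr}, Porrati \cite{Po}, Tanaka \cite{Ta}, and Koyama and Silva \cite{KS}. Tanaka treats general weak sources, using an approximation in the bulk for which, as he notes, there was no rigorous proof. Finally there is the decoupling limit \cite{LPR,NR}, in which (\ref{DGP}) is replaced by one scalar equation. A competing picture was put forward by Gabadadze and Iglesias \cite{GI,GI2}. They solved the equations along the brane under an ansatz, argued that a regular bulk should exist, and found that most of the mass is screened at infinity. For four-dimensional massive gravity, global spherically symmetric solutions have been found numerically \cite{BDZ}; see \cite{BaD} for a survey. To our knowledge, the existence of a solution of (\ref{DGP}) for an isolated static body had not been proved, even in spherical symmetry.

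We prove the conjecture for weak sources. Write $\langle X\rangle=(1+|X|^2)^{1/2}$ and $r=\langle x\rangle$, and let $\eta$ be the Minkowski metric in either dimension. We take
\begin{equation}\label{T}
T=\e^2\rho\,N^2dt^2+S,
\end{equation}
where $S$ is a spatial stress tensor and $\rho$ is a fixed smooth density profile of one of two types.
\begin{itemize}
\item[(A)] {\it Arbitrary shape.} For some $p>3$ and $c>0$, we have $\rho\ge c\,r^{-p}$ and $|\p^j\rho|\le C_jr^{-p-j}$ for all $j$.
\item[(B)] {\it Fluid ball in vacuum.} The function $\rho\not\equiv0$ is radial, nonincreasing and compactly supported. In this case we set $p=4$.
\end{itemize}
The stress holds the body up against its own weight. It is given by a rule $S=S(\gamma)$, described in \S3.2, which does not involve $m$. In case (B) it is the hydrostatic pressure of a perfect fluid. We write $T(\gamma)$ for the resulting tensor (\ref{T}). The mass, the Newtonian potential, the Vainshtein radius and the crossover radius are
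\[
M=\frac{\e^2}{8\pi}\int\rho,\qquad \Phi=\frac{\e^2}2\Delta^{-1}\rho\sim-\frac M{|x|},\qquad r_V=\Big(\frac\e m\Big)^{2/3},\qquad r_c=\frac1m .
\]
Thus $r_V$ is comparable to $(Mr_c^2)^{1/3}$, and $m\le\e$ means that $r_V\ge1$. Fix $\alpha\in(0,1)$.

\begin{theorem}\label{main}
Let $\rho$ be of type {\rm (A)} or {\rm (B)}. There are $\e_0,C>0$, depending only on $\rho$ and $\alpha$, with the following property. For all $0<m\le\e\le\e_0$, the system {\rm(\ref{DGP})} with $T=T(\gamma)$ has a static $C^{3,\alpha}$ solution $g_m$ on all of $\R\times\HH$, with
\[
|g_m-\eta|\le C\e\langle X\rangle^{-1/2},\qquad g_m-\eta=O(|X|^{-7/4})\ \hbox{ at infinity},\qquad |S|\le C\e^4\rho .
\]
For fixed $\e$ and $m\to0$, the induced metrics $\gamma_m$ converge in $C^{3,\alpha}$ to a static asymptotically flat solution $\gamma_0$ of Einstein's equation $G(\gamma_0)=T(\gamma_0)$.
\end{theorem}

The essential point is that $\e_0$ does not depend on $m$. The bound on $S$ gives the dominant energy condition. In case (B), $\gamma_0$ is a spherical fluid star with Schwarzschild exterior. The next theorem describes $g_m$ at all distances.

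\begin{theorem}\label{zones}
The solutions of Theorem \ref{main} satisfy the following, for $0\le j\le3$.

{\rm (i)} {\rm (Einstein zone.)} Everywhere on the brane,
\[
|\p^j(\gamma_m-\gamma_0)|\le\frac{CM}{r^{1+j}}\Big(\frac r{r_V}\Big)^{1/2},\qquad
|G(\gamma_m)-T(\gamma_m)|\le\frac{CM}{r^3}\Big(\frac r{r_V}\Big)^{3/2}.
\]
For $r\le r_V/C$ the second inequality also holds in reverse, with $C^{-1}$ in place of $C$.

{\rm (ii)} {\rm (Scalar-tensor zone.)} Everywhere on the brane,
\[
\Big|\p^j\Big(\gamma_m-\gamma_0-\frac23\Phi\,\eta\Big)\Big|\le\frac{CM}{r^{1+j}}\Big\{\e+\Big(\frac{r_V}r\Big)^{1/2}+\Big(\frac r{r_c}\Big)^{1/2}\Big\}.
\]

{\rm (iii)} {\rm (Five-dimensional zone.)} As $|X|\to\infty$,
\begin{equation}\label{five}
N=1-\frac{8M_5r_c}{3\pi|X|^2}+o(|X|^{-2}),\qquad\hbox{where } |M_5/M-1|\le C\e^2 .
\end{equation}
\end{theorem}

By (ii), in the range $r_V\ll r\ll r_c$ the potential $\Phi$ is replaced by $\frac43\Phi$ to leading order. So the discontinuity is present in the exact solution, but only beyond $r_V$. The expansion (\ref{five}) is that of the five-dimensional Schwarzschild lapse with mass $M_5$. It holds for a much larger class of solutions than the ones we construct. The weighted norms in the next statement are defined in \S2.1.

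\begin{theorem}\label{mass}
Let $m>0$, and let $g$ be any static $C^3$ solution of {\rm(\ref{DGP})}, {\rm(\ref{T})} on $\R\times\HH$ with $g-\eta\in C^2_s$ for some $s>1$. Assume that $\|\gamma-\eta\|_{2,3/4}\le C_0\e^2$ and $|S|\le C_0\e^4r^{-p}$. If $\e$ is small in terms of $C_0$, then {\rm(\ref{five})} holds with $C=C(\rho,C_0)$.
\end{theorem}

No smallness is assumed here in the bulk. The screened mass $M_5\sim M(M/r_c)^{1/3}$ of \cite{GI} is therefore impossible in this class of regular solutions.

Our results concern weak sources with a prescribed density profile, on the asymptotically flat branch of (\ref{DGP}). We do not treat black holes, dynamical stability, or four-dimensional theories of massive gravity.

\smallskip
We now explain how the argument differs from an expansion around flat space. Put $\lambda=m/\e$. The brane bends into the bulk by an amount $\phi=\e u$. As found in \cite{Ta,LPR}, to leading order $u$ satisfies the 2-Hessian equation
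\begin{equation}\label{P}
P(u):=(\Delta u)^2-|D^2u|^2+3\lambda\Delta u=\rho .
\end{equation}
The linearization at $u=0$ is $3\lambda\Delta$. It disappears as $m\to0$, and this is why the usual expansion fails. At a general $u$, the linearization has coefficient matrix
\[
A_u=2(\Delta u\,I-D^2u)+3\lambda I .
\]
Ellipticity, $A_u>0$, is too weak to control the terms omitted from (\ref{P}), which are nonlocal and have no sign. We require instead
\begin{equation}\label{w}
A_u\ge c\,wI,\qquad w=\lambda+r^{-3/2},
\end{equation}
with $c$ independent of $\lambda$. We show that (\ref{P}) has a solution in this class, and that the class is stable under small changes of the right hand side. The technique of working in a class narrower than the ellipticity cone, preserved by estimates which keep track of the scale, was used by Phong, Picard and Zhang \cite{PPZ} for the Fu-Yau equation.

The bulk is then solved with the trace-free part of $\gamma$ and the mean curvature as data, a variant of the boundary conditions of Anderson \cite{An}. Self-force and self-torque are removed by the Bianchi identity, as in the work of Andersson, Beig and Schmidt \cite{ABS} on elastic bodies.

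\section{Proof of Theorem 1: Reduction to Uniform Estimates}

Throughout, $0<\lambda\le1$, $m=\e\lambda$, $r_V=\lambda^{-2/3}$, and $\delta=\min\{\frac14,\frac{p-3}2\}$. Constants $C,c$ are independent of $\e$ and $\lambda$.

\subsection{Notation}

On $\R^3$ or $\HH$, let $C^k_s$ be the weighted H\"older space with norm
\[
\|v\|_{k,s}=\sup_X\ \langle X\rangle^s\,\|v(X+\langle X\rangle\,\cdot\,)\|_{C^{k,\alpha}(B_{1/2})},
\]
where the ball is intersected with the domain. Weights add under multiplication. A symmetric 2-tensor is {\it static} if it is independent of $t$ and has no mixed time-space components. The operators $\Delta$, $\dv$, $\tr$ without subscript are flat. For a geometric quantity such as $G$, $K$, $H$ or the scalar curvature $R$, the superscript $(1)$ denotes the linearization at $\eta$, and $(2)$ denotes the remainder, which is at least quadratic.

We say that a Fourier multiplier $a(D)$ on $\R^3$ has {\it order $-d$} if $|\p^ja(\xi)|\le C_j|\xi|^{-d-j}$ for all $j$ and all $\xi\ne0$.

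\begin{lemma}\label{mult}
Let $a(D)$ have order $-d$, with $0\le d\le2$, and put $k'=k+\lfloor d\rfloor$. With bounds depending on $a$ only through the $C_j$:

{\rm (a)} $a(D):C^k_s\to C^{k'}_{s-d}$ if $d<s<3$;

{\rm (b)} $a(D):C^k_s\to C^{k'}_{3-d}$ if $s>3$;

{\rm (c)} if $3+l<s<4+l$ for an integer $l\ge0$, then {\rm (a)} holds on functions whose moments of order at most $l$ vanish.
\end{lemma}

Identities between symbols give identities between operators on these spaces. Indeed, the two sides differ by a decaying function whose Fourier transform is supported at the origin.

Let $\Lambda=(-\Delta)^{1/2}$ and ${\cal R}_m=(\Lambda^2+m\Lambda)^{-1}$. For $0\le\theta\le1$,
\begin{equation}\label{res}
m^\theta{\cal R}_m\ \hbox{ has order } -(2-\theta),\ \hbox{ uniformly in } m .
\end{equation}
Put $\xi_0=0$ and $\pi_{\mu\nu}=\eta_{\mu\nu}-\xi_\mu\xi_\nu/|\xi|^2$. The multiplier
\[
\Pi F=\pi F\pi-\tfrac13\pi\,\tr(\pi F)
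\]
has order $0$. It projects static tensors on the brane onto the {\it TT tensors}, those with zero trace and zero divergence. From the symbols we have
\begin{equation}\label{Pi}
\Pi(\psi\eta)=\Pi(D^2\psi)=0,\qquad \Pi G^{(1)}(F)=\tfrac12\Lambda^2\Pi F,
\end{equation}
\begin{equation}\label{split}
F=\Pi F+a_0(D)\,\tr F+a_1(D)\,\dv F,
\end{equation}
where $a_0$ has order $0$ and $a_1$ has order $-1$.

\subsection{The three estimates}

The first estimate is for the bending equation. Let $\X$ be the space of functions on $\R^3$ which tend to $0$ at infinity and have finite norm $\|u\|_\X=\|w\na u\|_{3,2}$. Since $w\ge\lambda^\theta r^{-3(1-\theta)/2}$,
\begin{equation}\label{interp}
\lambda^\theta\|\na u\|_{3,(1+3\theta)/2}\le C\|u\|_\X,\qquad0\le\theta\le1 .
\end{equation}

\begin{theorem}\label{bend}
There is $\kappa>0$, independent of $\lambda$, such that for $\|f-\rho\|_{2,3+\delta}\le\kappa$ the equation $P(u)=f$ has a solution $u[f]$ with
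\[
\|u[f]\|_\X\le C,\qquad A_{u[f]}\ge c\,wI,\qquad\|u[f]-u[f']\|_\X\le C\|f-f'\|_{2,3+\delta}.
\]
If $f$ is radial, so is $u[f]$.
\end{theorem}

The second estimate is for the bulk. Set $\tn q=\|q\|_{3,1/2}+\lambda\|q\|_{2,7/4}$.

\begin{theorem}\label{bulk}
Let $h$ be a static TT tensor and $\phi$ a function on $\R^3$, with $\tn h+\tn{\na\phi}\le a$. If $a\le c$, there is a static Ricci-flat metric $g=\eta+q$ on $\R\times\HH$, with $\tn q\le Ca$, such that
\begin{equation}\label{bdry}
\gamma=\eta+h+2\sigma\eta,\qquad H=\Delta\phi,\qquad K=D^2\phi+\tfrac12\Lambda h+k,
\end{equation}
\[
\|\sigma\|_{3,1}+\|k\|_{2,2}+\lambda\|k\|_{1,11/4}\le Ca^2 .
\]
In these norms, the map $(h,\na\phi)\mapsto(\sigma,k)$ is Lipschitz with constant $Ca$. The construction commutes with the action of $O(3)$.
\end{theorem}

The third estimate is for the stress. Fix $\chi\in C_c^\infty(\R^3)$ with $\chi\ge0$ and $\chi\not\equiv0$.

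\begin{proposition}\label{stress}
Let $\gamma$ be static with $\|\gamma-\eta\|_{3,1/2}\le c$, and $O(3)$-invariant in case {\rm (B)}. There is a spatial tensor $S(\gamma)$, with $S(\eta)=0$, such that
\[
\|S(\gamma)-S(\gamma')\|_{2,p}\le C\e^2\|\gamma-\gamma'\|_{3,1/2},\qquad |S(\gamma)|\le C\e^2\|\gamma-\eta\|_{3,1/2}\,\rho,
\]
and $\dv_\gamma T(\gamma)=\chi Z$ for some Killing field $Z$ of Euclidean $\R^3$.
\end{proposition}

Lemma \ref{mult} and these three results are proved in \S\S3--5. We first deduce Theorem \ref{main} from them. In case (B), all tensors are taken to be $O(3)$-invariant.

\subsection{Solving the projected equations}

Let ${\cal K}$ be the closed ball of pairs $(F,f)$, with $F$ a static tensor and $f$ a function, given by
\[
\|F-\rho\,dt^2\|_{1,11/4}+\|f-\rho\|_{2,3+\delta}\le\kappa .
\]
We write $\OO_{k,s}(a)$ for a map ${\cal K}\to C^k_s$ whose supremum and Lipschitz constant are both at most $Ca$. For $(F,f)\in{\cal K}$ set
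\[
h=2\e^2{\cal R}_m\Pi F,\qquad\phi=\e\,u[f].
\]
By Lemma \ref{mult}(a) and (\ref{res}) with $\theta=0$ and $\theta=1$,
\[
h=\OO_{3,3/4}(\e^2),\qquad\Lambda h=\OO_{2,7/4}(\e^2),\qquad\lambda h=\OO_{2,7/4}(\e).
\]
By (\ref{interp}), $\na\phi=\OO_{3,1/2}(\e)$ and $\lambda\na\phi=\OO_{3,2}(\e)$. So Theorem \ref{bulk} applies with $a=C\e$. It gives a Ricci-flat metric $g$ with
\begin{equation}\label{size}
\gamma-\eta=\OO_{3,3/4}(\e^2),\qquad D^2\phi=\OO_{2,3/2}(\e),\qquad K-D^2\phi=\OO_{2,7/4}(\e^2).
\end{equation}
Put $\hat k=k-\Delta\phi\,(\gamma-\eta)$. Then
\begin{equation}\label{khat}
K-H\gamma=D^2\phi-\Delta\phi\,\eta+\tfrac12\Lambda h+\hat k,\qquad\hat k=\OO_{2,2}(\e^2),\qquad m\hat k=\OO_{1,11/4}(\e^3).
\end{equation}

Consider the error $E=G(\gamma)+m(K-H\gamma)-T(\gamma)$. By (\ref{Pi}) and (\ref{khat}),
\[
\Pi E=\tfrac12(\Lambda^2+m\Lambda)h+\Pi(G^{(2)}+m\hat k-T)=\Pi(\e^2F+G^{(2)}+m\hat k-T).
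\]
The Gauss equation gives $R_\gamma=H^2-|K|_\gamma^2$. Since $H=\Delta\phi$ and $P(u[f])=f$, we also have $H^2+3mH=\e^2f+|D^2\phi|^2$. Hence
\[
-\tr_\gamma E=R_\gamma+3mH+\tr_\gamma T=\e^2f+|D^2\phi|^2-|K|^2_\gamma+\tr_\gamma T .
\]
It follows that $\Pi E=0$ and $\tr_\gamma E=0$ at any fixed point of the map
\begin{equation}\label{map}
(F,f)\longmapsto\e^{-2}\Big(T-G^{(2)}-m\hat k,\ \ |K|_\gamma^2-|D^2\phi|^2-\tr_\gamma T\Big).
\end{equation}
By (\ref{size}) and Proposition \ref{stress},
\[
T=\e^2\rho\,dt^2+\OO_{2,p}(\e^4),\qquad G^{(2)}=\OO_{1,7/2}(\e^4),\qquad|K|^2_\gamma-|D^2\phi|^2=\OO_{2,13/4}(\e^3).
\]
So the map (\ref{map}) equals $\big(\rho\,dt^2+\OO_{1,11/4}(\e),\ \rho+\OO_{2,3+\delta}(\e)\big)$. It is a contraction of ${\cal K}$ for $\e\le\e_0$, with $\e_0$ independent of $\lambda$. Let $g_m=\eta+q$ be the metric at its fixed point. At that point
\begin{equation}\label{fclose}
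\|f-\rho\|_{2,3+\delta}\le C\e .
\end{equation}

\subsection{Recovering the full equations}

We show that $E=0$. For fixed $m$ we have $q\in C^2_{7/4}$ and $E\in C^1_{11/4}$. We claim that
\begin{equation}\label{balance}
\int_{\R^3}Z\cdot\dv E=0\qquad\hbox{for every Euclidean Killing field } Z.
\end{equation}
Write $E=G^{(1)}(\gamma-\eta)+m(K^{(1)}-H^{(1)}\eta)+E'$. The first term is divergence free. The term $E'$ consists of $T$ and of quadratic terms, so it lies in $C^1_{3+\delta}$. Since $Z$ is Killing and $|Z|\le Cr$, the divergence theorem shows that $E'$ contributes nothing to (\ref{balance}).

For the middle term, let $W$ be the linearized five-dimensional Einstein tensor of $q$. The linearized Codazzi equation reads
\[
\dv(K^{(1)}-H^{(1)}\eta)_i=-W_{yi}.
\]
As $g_m$ is Ricci-flat, $W$ equals an expression which is at least quadratic in $q$. So $W=O(|X|^{-11/2})$. Extend $Z$ independently of $y$. Then $W(Z,\cdot)$ is divergence free on $\HH$ and is $O(|X|^{-9/2})$. Its flux through large hemispheres tends to zero, so $\int_{\R^3}W_{yi}Z^i=0$. This proves (\ref{balance}).

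By the Bianchi identity, the Codazzi equation and Proposition \ref{stress}, $\dv_\gamma E=-\chi Z$ for a Killing field $Z$. Together with $\tr_\gamma E=0$ and (\ref{size}), this gives
\[
\|\tr E\|_{1,5/2}+\|\dv E+\chi Z\|_{0,17/4}\le C\e^2\|E\|_{1,5/2}.
\]
Pair $\dv E+\chi Z$ with $Z$. Since $17/4>4$, (\ref{balance}) yields $(\int\chi|Z|^2)^{1/2}\le C\e^2\|E\|_{1,5/2}$. The left hand side is a norm on the space of Killing fields. Therefore $\|\dv E\|_{0,7/2}\le C\e^2\|E\|_{1,5/2}$.

By (\ref{balance}), $\dv E$ has integral zero. We may thus apply Lemma \ref{mult}(a) and (c) to (\ref{split}), where $\Pi E=0$. The result is $\|E\|_{1,5/2}\le C\e^2\|E\|_{1,5/2}$. Hence $E=0$, and $g_m$ solves (\ref{DGP}). The bounds stated in Theorem \ref{main} follow from $\tn q\le C\e$, (\ref{size}) and Proposition \ref{stress}.

\subsection{The limit $m\to0$}

Put $J(\gamma)=T(\gamma)-G^{(2)}(\gamma)$, so that $\|J(\gamma_m)\|_{1,3+\delta}\le C\e^2$. We have $\e^2F=J-m\hat k$ and ${\cal R}_m=\Lambda^{-2}-m{\cal R}_m\Lambda^{-1}$. Thus
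\[
h=2\Lambda^{-2}\Pi J+e_m,\qquad e_m=-2m{\cal R}_m(\Lambda^{-1}\Pi J+\Pi\hat k).
\]
The expression in parentheses is bounded by $C\e^2$ in $C^2_2$, by Lemma \ref{mult} and (\ref{khat}). Apply (\ref{res}) with $\theta=\frac12$ to $e_m$. Apply (\ref{interp}) with $\theta=\frac23$ to $m\phi=\e^2\lambda u$, and integrate from infinity. We obtain
\begin{equation}\label{em}
\|e_m\|_{3,1/2}\le C\e^2m^{1/2},\qquad\|m\phi\|_{3,1/2}\le C\e^2\lambda^{1/3}.
\end{equation}

Next, $R_\gamma=-6\Delta\sigma+R^{(2)}$ by (\ref{bdry}). So the trace of the brane equation reads
\[
6\Delta\sigma=3m\Delta\phi+\tr_\gamma T+R^{(2)}.
\]
Both $\sigma$ and $\phi$ tend to zero at infinity, so we can solve for $\sigma$. This gives
\begin{equation}\label{rep}
\gamma_m=\eta+{\cal G}(\gamma_m)+m\phi\,\eta+e_m,
\end{equation}
where
\[
{\cal G}(\gamma)=2\Lambda^{-2}\Pi J(\gamma)-\tfrac13\Lambda^{-2}\big(\tr_\gamma T(\gamma)+R^{(2)}(\gamma)\big)\,\eta .
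\]
The map ${\cal G}$ does not depend on $m$. Let $\gamma,\gamma'$ be within $C\e^2$ of $\eta$ in $C^3_{3/4}$. Then the differences of $G^{(2)}$ and of $R^{(2)}$ are bounded in $C^1_{13/4}$ by $C\e^2\|\gamma-\gamma'\|_{3,1/2}$. The difference of $T$ has the same bound in $C^2_p$. By Lemma \ref{mult}(b),
\begin{equation}\label{GLip}
\|{\cal G}(\gamma)-{\cal G}(\gamma')\|_{3,1}\le C\e^2\|\gamma-\gamma'\|_{3,1/2}.
\end{equation}
Note that $m^{1/2}\le\lambda^{1/3}$. Subtracting (\ref{rep}) for two values of $m$, we see that $\gamma_m$ is Cauchy in $C^3_{1/2}$ as $m\to0$. Its limit $\gamma_0$ satisfies
\begin{equation}\label{conv}
\|\gamma_m-\gamma_0\|_{3,1/2}\le C\e^2\lambda^{1/3},\qquad\gamma_0-\eta={\cal G}(\gamma_0)\in C^3_1 .
\end{equation}
Finally $m(K-H\gamma)\to0$ uniformly, by (\ref{size}). Hence $G(\gamma_0)=T(\gamma_0)$. This proves Theorem \ref{main}, given the estimates of \S2.1 and \S2.2.

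\section{The Linear Estimates}

\subsection{Proof of Lemma \ref{mult}}

By dyadic decomposition in $\xi$, the kernel of $a(D)$ satisfies $|\p^j\check a(z)|\le C_j|z|^{d-3-j}$ for $z\ne0$. Fix $x$, and put $r=\langle x\rangle$. With a smooth cutoff, write $v=v_1+v_2$, where $v_1$ is supported in $B(x,\frac34r)$ and $v_2$ vanishes on $B(x,\frac23r)$.

The symbol bounds are invariant under rescaling by $r$. After rescaling, the low frequency part of $a(D)v_1$ is smooth and bounded. The high frequency part gains $\lfloor d\rfloor$ derivatives, by the usual H\"older estimate for multipliers. So $v_1$ contributes at most $Cr^{d-s}\|v\|_{k,s}$ to the local norm at $x$.

For $v_2$ we differentiate the kernel and integrate directly. The region $\{|x'|\ge r/4\}$ contributes $Cr^{d-s}\|v\|_{k,s}$, since $s>d$. The remaining region contributes
\[
Cr^{d-3}\|v\|_{k,s}\int_{|x'|\le r/4}\langle x'\rangle^{-s}dx' .
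\]
This gives (a) and (b). For (c), when $|x|$ is large, subtract from $\check a(x-x')$ its Taylor polynomial of degree $l$ in $x'$. This does not change $a(D)v$. The inner region then contributes $Cr^{d-4-l}\int_{|x'|\le r/4}\langle x'\rangle^{l+1-s}\le Cr^{d-s}$. The polynomial contributes $Cr^{d-s}$ on the outer region, since $s>3+l$. Q.E.D.

\subsection{Proof of Proposition \ref{stress}}

In case (B), put
\begin{equation}\label{pressure}
S=\varpi\,\bar\gamma,\qquad\varpi(x)=\frac{\e^2}{N}\int_{|x|}^\infty\rho\,N' .
\end{equation}
Then $\na(N\varpi)=-\e^2\rho\na N$, which is the equation $\dv_\gamma T=0$. The estimates follow at once, because $\rho$ is compactly supported and nonincreasing.

In case (A), fix a non-integer $s\in(p,p+\frac12)$, and let $l\ge1$ be the integer with $3+l<s+1<4+l$. We construct a bounded linear operator ${\cal B}:C^1_{s+1}\to C^2_s$, from vector fields to symmetric spatial tensors, such that $Y-\dv{\cal B}Y$ always has the form $\chi Z$ with $Z$ Killing.

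Consider the fields $\dv S_0+\chi Z$, where $S_0\in C_c^\infty$ is symmetric and $Z$ is Killing. A polynomial vector field orthogonal to all of them is Killing, and hence zero. So a finite dimensional family of them realizes all moments of order at most $l$. We can therefore write $Y=\dv S_0+\chi Z+Y_0$, linearly in $Y$, where these moments of $Y_0$ vanish. Set
\[
({\cal B}Y)_{ij}=(S_0)_{ij}+\Delta^{-1}\big(\p_i(Y_0)_j+\p_j(Y_0)_i-\delta_{ij}\,\dv Y_0\big).
\]
The last term has divergence $Y_0$, and it is bounded in $C^2_s$ by Lemma \ref{mult}(c).

The time component of $\dv_\gamma T$ vanishes. Its spatial part is
\[
\dv S+{\cal D}_\gamma S+\e^2\rho\na\log N .
\]
Here ${\cal D}_\gamma:C^2_s\to C^1_{s+1}$ is a linear first order operator, Lipschitz in $\gamma-\eta\in C^3_{1/2}$, with ${\cal D}_\eta=0$. Also $\rho\na\log N\in C^2_{p+3/2}\subset C^1_{s+1}$. We define $S(\gamma)$ by solving
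\[
S=-{\cal B}\big({\cal D}_\gamma S+\e^2\rho\na\log N\big)
\]
with a Neumann series. All the assertions follow, the pointwise one because $\rho\ge c\,r^{-p}$. Q.E.D.

\section{The Bending Estimate}

In this section we prove Theorem \ref{bend}. Call $u$ {\it $\Theta$-elliptic} if
\[
\|u\|_\X\le\Theta,\qquad A_u\ge\Theta^{-1}wI .
\]
These functions form a convex set. The matrix $A_u$ is divergence free. Since $P$ is quadratic,
\begin{equation}\label{diff}
P(u)-P(u')=\dv\big(A_{(u+u')/2}\na(u-u')\big).
\end{equation}
Since $r^{-3}\le w^2$, we also have
\begin{equation}\label{Abound}
\|w^{-1}(A_u-A_{u'})\|_{2,0}\le C\|u-u'\|_\X .
\end{equation}

\subsection{Preserving the ellipticity condition}

\begin{lemma}\label{lin}
Let $A$ be a symmetric, divergence free $C^{2,\alpha}$ matrix field on a large closed ball $\bar B_L$, with $A\ge\Theta^{-1}wI$. Suppose that the local norms defining $\|w^{-1}A\|_{2,0}$ are at most $\Theta$ at points of $B_{L/4}$. Let $v$ solve $\dv(A\na v)=f$ in $B_L$, with $v=0$ on $\p B_L$. Then the local norms defining $\|v\|_\X$ are at most $C(\Theta)\|f\|_{2,3+\delta}$ at points of $B_{L/8}$.
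\end{lemma}

\noindent{\it Proof:} We use truncations, in the manner of Stampacchia \cite{St}. Let $x\in B_{L/4}$, $r=\langle x\rangle$ and $B=B(x,r/2)$, and let $\mu$ be a median of $v$ on $B$. Let $\tau_t$ denote truncation at the levels $\pm t$. The function $\tau_t(v-\mu)-\tau_t(-\mu)$ vanishes on $\p B_L$ and is bounded by $2t$. Testing the equation with it gives
\[
\int_{B_L}w\,|\na\tau_t(v-\mu)|^2\le2\Theta t\|f\|_{L^1}.
\]
The function $\tau_t(v-\mu)$ has median zero on $B$. The Sobolev-Poincar\'e inequality therefore gives
\[
t^2\,\big|\{|v-\mu|>t\}\cap B\big|^{1/3}\le Ct\,\|f\|_{L^1}/w(x).
\]
This bounds $v-\mu$ in weak $L^3(B)$. Hence
\[
\frac1{|B|}\int_B|v-\mu|\le\frac{C\|f\|_{L^1}}{r\,w(x)}\le\frac{C\|f\|_{2,3+\delta}}{r\,w(x)} .
\]
Now write the equation as $w^{-1}A^{ij}v_{ij}=f/w$, and rescale $B$ to unit size. The right hand side becomes $r^2f/w$, up to a constant, and it obeys the same bound in $C^{2,\alpha}$. The interior Schauder estimate, with the $L^1$ norm of $v-\mu$ on the right, finishes the proof. Q.E.D.

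\begin{lemma}\label{stable}
Let $u_0$ be $\Theta$-elliptic. There is $\kappa=\kappa(\Theta)>0$ such that, if $\|f-P(u_0)\|_{2,3+\delta}\le\kappa$, then $P(u)=f$ has a unique $2\Theta$-elliptic solution. The map $f\mapsto u$ is Lipschitz from $C^2_{3+\delta}$ to $\X$, with constant $C(\Theta)$.
\end{lemma}

\noindent{\it Proof:} Let $u$ be $2\Theta$-elliptic, and let $f_1\in C^2_{3+\delta}$. Solve $\dv(A_u\na v)=f_1$ on $B_L$ with zero boundary values, subtract $v(0)$, and let $L\to\infty$. By Lemma \ref{lin} and (\ref{Abound}), we get a solution on $\R^3$ with $\|w\na v\|_{3,2}\le C\|f_1\|_{2,3+\delta}$. Since $\lambda>0$, we have $\na v=O(r^{-2})$, so $v$ has a limit at infinity. After subtracting this limit,
\begin{equation}\label{lininv}
\|v\|_\X\le C(\Theta)\|f_1\|_{2,3+\delta}.
\end{equation}
The solution in $\X$ is unique, by the maximum principle.

By (\ref{Abound}) there is $\kappa_1(\Theta)>0$ such that $u_0+v$ is $2\Theta$-elliptic whenever $\|v\|_\X\le\kappa_1$. This ball is convex, and compact in $C^2_{\rm loc}$. For $v$ in the ball, let $v'\in\X$ solve
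\[
\dv(A_{u_0+v/2}\na v')=f-P(u_0).
\]
If $C(\Theta)\kappa\le\kappa_1$, then $v'$ lies in the same ball. The map $v\mapsto v'$ is continuous in $C^2_{\rm loc}$, by compactness and uniqueness. The Schauder-Tychonoff theorem gives a fixed point $v$, and $P(u_0+v)=f$ by (\ref{diff}). Uniqueness and the Lipschitz bound follow from (\ref{diff}) and (\ref{lininv}). Q.E.D.

\medskip
To prove Theorem \ref{bend}, it now suffices to find a $\Theta$-elliptic solution of $P(u)=\rho$ with $\Theta$ independent of $\lambda$. The statement on radial symmetry follows from uniqueness.

\subsection{Radial densities}

Let $\rho$ be of type (B), and put $b(x)=\int_0^1\rho(tx)\,t^2dt$. This function is smooth and positive. It is a multiple of $|x|^{-3}$ for large $|x|$, and $\dv(bx)=\rho$. If $\na u=ax$ with $a$ radial, then $P(u)=\dv((2a^2+3\lambda a)x)$. So we take
\[
a=\frac{2b}{3\lambda+D},\qquad D=\sqrt{9\lambda^2+8b}.
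\]
The function $D$ is comparable to $w$, and $|\p^jD|\le C_jwr^{-j}$. Hence $\|u\|_\X\le C$. The radial eigenvalue of $A_u$ is $4a+3\lambda=D$. Since $Da'=b'$ and $|x|b'=\rho-3b$, the tangential eigenvalue is
\[
D+2|x|a'=\frac{9\lambda^2+2b+2\rho}D\ge\frac D4 .
\]
This settles case (B).

\subsection{General densities}

For a symmetric $3\times3$ matrix $Q$ with trace-free part $Q^\circ$, set
\[
\Sigma(Q)=(\tr Q)^2-|Q|^2=\tfrac23(\tr Q)^2-|Q^\circ|^2 .
\]
For any function $u$, put $\tilde u=u+\frac38\lambda|x|^2$. Then
\[
\Sigma(D^2\tilde u)=P(u)+\tfrac{27}8\lambda^2,\qquad A_u=2(\Delta\tilde u\,I-D^2\tilde u).
\]
Besides the Schauder and Evans-Krylov estimates \cite{GT}, we use two known results.

\smallskip
{\it Caffarelli-Nirenberg-Spruck} \cite{CNS}. On a closed ball, for smooth $\psi>0$ and smooth boundary values, the equation $\Sigma(D^2\tilde u)=\psi$ has a smooth solution with $\Delta\tilde u>0$. For this solution $|D^2\tilde u|<\Delta\tilde u$, so that $A_u>0$.

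\smallskip
{\it Savin} \cite{Sa}. Let ${\cal F}(Q,z)$, $z\in B_1$, be continuous and nondecreasing in $Q$, with ${\cal F}(0,z)=0$. Suppose that on $\{|Q|\le\delta_0\}$ it is uniformly elliptic and bounded in $C^2$. Then there is $c>0$, depending only on these data and $\alpha$, such that every solution of ${\cal F}(D^2v,z)=0$ in $B_1$ with $|v|\le c$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\le\delta_0$.

\smallskip
Let $\rho$ be of type (A), and put $\psi=\rho+\frac{27}8\lambda^2$.

\medskip\noindent{\it Step 1: a solution near infinity.}
Choose $\bar\rho$ of type (B) with $\int\bar\rho=\int\rho$. Let $\zeta$ be a smooth cutoff equal to $1$ on $B_1$ and supported in $B_2$. Put
\[
\rho_1=c_R\,\bar\rho+(1-\zeta(x/R))\rho,
\]
with $c_R$ chosen so that $\int\rho_1=\int\rho$. Since $p>3+\delta$, we have $\rho_1\to\bar\rho$ in $C^2_{3+\delta}$ as $R\to\infty$. By \S4.2 and Lemma \ref{stable}, we can fix $R$ and $\Theta$, independent of $\lambda$, such that $P(V)=\rho_1$ has a $\Theta$-elliptic solution $V$. It is smooth by elliptic regularity. The function $\rho-\rho_1$ has compact support and integral zero. Hence $\rho-\rho_1=\dv Y$ for some $Y\in C_c^\infty(B_*)$, where $B_*$ is a fixed ball.

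\medskip\noindent{\it Step 2: the uniform estimate.}
For large $L$, use \cite{CNS} to solve $P(u_L)=\rho$ in $B_L$ with $u_L=V$ on $\p B_L$. By (\ref{diff}), the function $v=u_L-V$ satisfies
\begin{equation}\label{veq}
\dv(A\na v)=\dv Y,\qquad A=\tfrac12(A_{u_L}+A_V)\ge\frac w{2\Theta}I .
\end{equation}
We claim that $|v|\le C$, uniformly in $L$ and $\lambda$. Let $U_t=\{v>t\}\cap B_*$. Test (\ref{veq}) with $(v-t)_+-(-t)_+$, which vanishes on $\p B_L$. Since $w\ge c$ on $B_*$, we obtain
\begin{equation}\label{level}
\int_{B_L}w\,|\na(v-t)_+|^2\le C|U_t| .
\end{equation}
Let $\mu$ be a median of $v$ on $B_*$. For $t'>t\ge\mu$, the Sobolev-Poincar\'e inequality on $B_*$ gives
\[
|U_{t'}|\le C(t'-t)^{-6}|U_t|^3 .
\]
By Stampacchia's iteration \cite{St}, $U_t$ is empty for $t=\mu+C$. For this $t$, (\ref{level}) shows that $(v-t)_+$ is constant on $B_L$, hence zero. The same argument applies to $-v$. So $|v-\mu|\le C$ on $B_L$. The claim follows, since $v=0$ on $\p B_L$.

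\medskip\noindent{\it Step 3: second order estimates far from the source.}
Let $R_1\le|x_0|\le L/2$, with $R_1$ to be chosen. Write $r_0=\langle x_0\rangle/2$ and $w_0=w(x_0)$. For $z\in B_1$ and $x=x_0+r_0z$, put
\[
\hat v(z)=\frac{v(x)}{r_0^2w_0},\qquad Q_0(z)=\frac{D^2\tilde V(x)}{w_0},\qquad\hat\psi(z)=\frac{\psi(x)}{w_0^2}.
\]
Both $Q_0$ and $\hat\psi>0$ are bounded in $C^{2,\alpha}(B_1)$. The function $\hat v$ solves ${\cal F}(D^2\hat v,z)=0$, where
\[
{\cal F}(Q,z)=\tr(Q_0+Q)-\Big\{\tfrac32\big(|(Q_0+Q)^\circ|^2+\hat\psi\big)\Big\}^{1/2}.
\]
This operator is nondecreasing in $Q$, because $|Q^\circ|\le\sqrt{2/3}\,\tr Q$ for $Q\ge0$. For large $R_1$ the ball $B(x_0,r_0)$ misses $B_*$, so ${\cal F}(0,z)=0$. At $Q=0$ the square root equals $\tr Q_0\ge c$, and
\[
\frac{\p{\cal F}}{\p Q}(0,z)=\frac{3A_V}{4w_0\,\tr Q_0}\ge c\,I .
\]
So Savin's hypotheses hold uniformly, for any small fixed $\delta_0$. By Step 2,
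\[
|\hat v|\le\frac C{r_0^2w_0}\le Cr_0^{-1/2}.
\]
We may therefore fix $R_1$, independent of $L$ and $\lambda$, so that $\|\hat v\|_{C^{2,\alpha}(B_{1/2})}\le\delta_0$. For $\delta_0$ small this gives $A_{u_L}\ge c\,wI$ at $x_0$. Schauder estimates then bound $\hat v$ in $C^{4,\alpha}(B_{1/4})$.

\medskip\noindent{\it Step 4: second order estimates near the source.}
On $B_{2R_1}$ we have $\psi\ge c$. Let ${\cal L}$ be the linearization of the concave operator $\Sigma^{1/2}$ at $\tilde u_L$. The trace of its coefficient matrix is $2\Delta\tilde u_L/\psi^{1/2}\ge2$. By concavity,
\[
{\cal L}(\Delta\tilde u_L)\ge\Delta(\psi^{1/2})\ge-C .
\]
So for a large constant $C'$, the function $\Delta\tilde u_L+C'|x|^2$ takes its maximum over $\bar B_{2R_1}$ on the boundary. There it is bounded, by Step 3. Thus $|D^2\tilde u_L|\le C$ on $B_{2R_1}$. Together with $\psi\ge c$, this gives $A_{u_L}\ge c\,I$ on that ball. The Evans-Krylov and Schauder estimates bound $D^2u_L$ in $C^{2,\alpha}(B_{3R_1/2})$.

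\medskip
By Steps 3 and 4, Lemma \ref{lin} applies to (\ref{veq}), with $f=\rho-\rho_1$. Let $L\to\infty$ along a subsequence, and subtract the limit of $v$ at infinity. Then $u=V+v$ solves $P(u)=\rho$, with $\|u\|_\X\le C$ and $A_u\ge c\,wI$. This completes the proof of Theorem \ref{bend}.

\section{The Bulk Estimate}

In this section we prove Theorem \ref{bulk}. For $0<s<2$ we have $\Delta\langle X\rangle^{-s}\le-c\langle X\rangle^{-s-2}$ on $\R^4$. By the maximum principle and Schauder estimates, the map
\begin{equation}\label{Dir}
v\mapsto(\Delta v,\ v|_{\p\HH}),\qquad C^k_s(\HH)\to C^{k-2}_{s+2}(\HH)\times C^k_s(\R^3),
\end{equation}
is therefore an isomorphism for $k\ge2$. A decaying harmonic function satisfies $\p_yv=-\Lambda v$ on $\p\HH$.

\subsection{The linear boundary problem}

For a static tensor $q$ on the bulk, put $\beta_B(q)=\p^Aq_{AB}-\frac12\p_B\tr\,q$. Then $\beta_0=0$, and
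\[
2\,\Ric^{(1)}_{AB}=-\Delta q_{AB}+\p_A\beta_B+\p_B\beta_A,\qquad
2K^{(1)}_{\mu\nu}=-\p_yq_{\mu\nu}+\p_\mu q_{\nu y}+\p_\nu q_{\mu y}.
\]
Let $q^\circ$ be the $\eta$-trace-free part of the tensor $(q_{\mu\nu})$ on the brane.

\begin{lemma}\label{bulklin}
There is an $O(3)$-equivariant linear operator ${\cal S}$ on static data such that $q={\cal S}(U,h,b)$ solves
\[
\Delta q=U\ \hbox{ in }\HH,\qquad\beta(q)=0,\quad q^\circ=h,\quad H^{(1)}(q)=b\ \hbox{ on }\p\HH,
\]
for trace-free $h$. It is bounded from $C^{k-2}_{s+2}\times C^k_s\times C^{k-1}_{s+1}$ to $C^k_s$, for $k\ge2$ and $0<s<2$.

If $h$ is TT, then $q_1={\cal S}(0,h,\Delta\phi)$ satisfies $(q_1)_{\mu\nu}=h_{\mu\nu}$ and $K^{(1)}(q_1)=D^2\phi+\frac12\Lambda h$ on the brane.
\end{lemma}

\noindent{\it Proof:} By (\ref{Dir}), solve $\Delta q'=U$ with boundary values $q'_{\mu\nu}=h_{\mu\nu}$ and $q'_{Ay}=0$. On $\p\HH$, put $(d,d_y)=-\beta(q')$ and $b'=b-H^{(1)}(q')$. These lie in $C^{k-1}_{s+1}$.

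We add to $q'$ a harmonic tensor $q''$, with boundary values $q''_{\mu\nu}=2\psi\eta_{\mu\nu}$, $q''_{iy}=v_i$ and $q''_{yy}=n$. The remaining boundary conditions become
\[
-2\na\psi-\tfrac12\na n-\Lambda v=d,\qquad\dv\,v-\tfrac12\Lambda n+4\Lambda\psi=d_y,\qquad\dv\,v+4\Lambda\psi=b' .
\]
They are solved by
\[
n=2\Lambda^{-1}(b'-d_y),\qquad\psi=\tfrac16\Lambda^{-2}(\dv\,d+\Lambda d_y),\qquad v=-\Lambda^{-1}\big(d+2\na\psi+\tfrac12\na n\big).
\]
Each of these is a multiplier of order $-1$ applied to $(d,d_y,b')$. Since $1<s+1<3$, the bounds follow from Lemma \ref{mult}(a) and (\ref{Dir}).

If $U=0$ and $h$ is TT, then $d=0$, $d_y=0$ and $b'=b$. For $b=\Delta\phi$ this gives $\psi=0$ and $v=\na\phi$. The last assertion follows. Q.E.D.

\subsection{The nonlinear problem}

Following DeTurck's method, we first solve the gauged equation
\begin{equation}\label{gauged}
2\,\Ric(g)_{AB}=\na_A\beta_B+\na_B\beta_A,\qquad g=\eta+q,\quad\beta=\beta(q).
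\end{equation}
Here $\na$ is the connection of $g$. The boundary conditions are $\beta=0$, $q^\circ=h$ and $H=\Delta\phi$.

Equation (\ref{gauged}) has the form $\Delta q={\cal N}(q)$, where ${\cal N}$ is a sum of terms $q\,\p^2q$ and $\p q\,\p q$ with coefficients smooth in $q$. Similarly $H^{(2)}$ and $K^{(2)}$ are sums of terms $q\,\p q$. It suffices to solve
\[
q=q_1+q_2(q),\qquad q_2(q)={\cal S}\big({\cal N}(q),0,-H^{(2)}(q)\big).
\]
Apply Lemma \ref{bulklin} with $(k,s)=(3,1)$, placing both factors of each quadratic term in $C^3_{1/2}$. Apply it again with $(k,s)=(2,\frac74)$, placing one factor in $C^3_{1/2}$ and the other in $C^2_{7/4}$. For small $q,q'$ we get
\[
\|q_2(q)-q_2(q')\|_{3,1}+\lambda\|q_2(q)-q_2(q')\|_{2,7/4}\le C\big(\tn q+\tn{q'}\big)\tn{q-q'} .
\]
Also $q_2(0)=0$ and $\tn{q_1}\le Ca$. For $a\le c$, the contraction principle gives a solution with $\tn q\le Ca$, which is Lipschitz in the data.

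Since $q_2^\circ=0$, the tangential part of $q_2$ on the brane has the form $2\sigma\eta$. So (\ref{bdry}) holds with $k=K^{(1)}(q_2)+K^{(2)}(q)$. The bounds for $\sigma$ and $k$, and for their Lipschitz constants, follow from the same product estimates.

It remains to show that $\beta=0$. The contracted Bianchi identity applied to (\ref{gauged}) gives
\[
\na^A\na_A\beta_B+\Ric_B{}^A\beta_A=0 .
\]
Hence $\|\Delta\beta\|_{0,7/2}\le Ca\|\beta\|_{2,3/2}$. Now $\beta\in C^2_{3/2}$ vanishes on $\p\HH$. So (\ref{Dir}) forces $\beta=0$ when $a$ is small. Thus $\Ric(g)=0$, and Theorem \ref{bulk} is proved.

\section{The Einstein and Scalar-Tensor Zones}

We prove parts (i) and (ii) of Theorem \ref{zones}. Recall that $M$ is a fixed multiple of $\e^2$, and that $\lambda=r_V^{-3/2}$.

The first inequality in (i) is (\ref{conv}). By (\ref{DGP}) and (\ref{size}),
\[
|G-T|=m|K-H\gamma|\le C\e^2\lambda\,r^{-3/2},
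\]
which is the second. For the reverse inequality, take the trace of $A_u\ge c\,wI$. This gives $4\Delta u+9\lambda\ge3c\,r^{-3/2}$. Hence $\Delta u\ge c'r^{-3/2}$ for $r\le r_V/C$. In this range,
\[
\tr_\gamma(G-T)=3mH=3\e^2\lambda\Delta u\ge3c'\e^2\lambda\,r^{-3/2}.
\]

For (ii), write the bending equation as
\[
3\lambda\Delta u=f-\dv Y,\qquad Y=\Delta u\,\na u-D^2u\,\na u .
\]
By (\ref{interp}) with $\theta=\frac16$, we have $\|Y\|_{2,5/2}\le C\lambda^{-1/3}=Cr_V^{1/2}$. Now
\[
m\phi-\frac23\Phi=\frac{\e^2}3\Delta^{-1}(f-\rho)-\frac{\e^2}3\Delta^{-1}\dv Y .
\]
By Lemma \ref{mult} and (\ref{fclose}), the first term on the right is at most $C\e^3$ in $C^3_1$. The second is at most $C\e^2r_V^{1/2}$ in $C^3_{3/2}$. On the other hand, (\ref{rep}) gives
\[
\gamma_m-\gamma_0-m\phi\,\eta=\big({\cal G}(\gamma_m)-{\cal G}(\gamma_0)\big)+e_m .
\]
Here the first term is at most $C\e^4$ in $C^3_1$, by (\ref{GLip}) and (\ref{conv}). The second is at most $C\e^2r_c^{-1/2}$ in $C^3_{1/2}$, by (\ref{em}). Adding these four bounds proves (ii).

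\section{The Mass at Infinity}

\subsection{Proof of Theorem \ref{mass}}

Since $g$ is static and Ricci-flat, $\Delta_{\bar g}N=0$ on $\HH$. The brane equation can be written as
\[
\Ric(\gamma)=T-\tfrac12(\tr_\gamma T)\gamma-m\big(K+\tfrac12H\gamma\big).
\]
Evaluate it on the unit vector $e=N^{-1}\p_t$. We have $\Ric(\gamma)(e,e)=N^{-1}\Delta_{\bar\gamma}N$ and $K(e,e)=-N^{-1}\p_\nu N$. Hence
\begin{equation}\label{lapse}
\Delta_{\bar\gamma}N-m\,\p_\nu N=\tfrac12N\big(\e^2\rho+\tr_{\bar\gamma}S+mH\big).
\end{equation}
The trace of the brane equation gives $3mH=\e^2\rho-\tr_{\bar\gamma}S-R_\gamma$. Therefore
\begin{equation}\label{flux}
-m\,\p_\nu N=N\big(\tfrac23\e^2\rho+\tfrac13\tr_{\bar\gamma}S-\tfrac16R_\gamma\big)-\Delta_{\bar\gamma}N .
\end{equation}

We integrate (\ref{flux}) over $(\R^3,\bar\gamma)$. Because $s>1$, we have $\p\gamma=o(r^{-2})$. So $\Delta_{\bar\gamma}N$ has integral zero. The linear part $R^{(1)}$ of $R_\gamma$ is a flat divergence, and $\int R^{(1)}dx=0$ for the same reason. Moreover
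\[
\big|NR_\gamma\sqrt{\det\bar\gamma}-R^{(1)}\big|\le C\e^4r^{-7/2},
\]
by the assumed bound on $\gamma-\eta$. It follows that
\begin{equation}\label{total}
-m\int\p_\nu N\,dV_{\bar\gamma}=\frac23\e^2\int\rho+O(\e^4)=\frac{16\pi}3M\big(1+O(\e^2)\big),
\end{equation}
with constants depending only on $\rho$ and $C_0$.

The equation $\Delta_{\bar g}N=0$ gives $\Delta N=O(|X|^{-2-2s})$, and $2+2s>4$. By (\ref{flux}), $\p_yN=O(r^{-3-\delta'})$ on $\p\HH$ for some $\delta'>0$. Representing $N-1$ by the Neumann Green's function of $\HH$, we find
\[
N=1-c_*|X|^{-2}+o(|X|^{-2}).
\]
Here $2\pi^2c_*$ is the limit of the Euclidean flux of $\na N$ through large hemispheres. This flux differs from the flux with respect to $\bar g$ by $O(|X|^{2-2s})$, which tends to zero. By the divergence theorem, $2\pi^2c_*=-\int\p_\nu N\,dV_{\bar\gamma}$. Together with (\ref{total}), this gives (\ref{five}). Q.E.D.

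\medskip
The solutions of Theorem \ref{main} satisfy the hypotheses of Theorem \ref{mass} with $s=\frac74$. This proves Theorem \ref{zones}(iii).

\subsection{Remark on fluid balls}

In case (B) the pressure is nonnegative. To see this, note that $\p_\nu N=O(\e^2)$, by (\ref{size}) and because $D^2\phi$ has no $dt^2$ component. By (\ref{lapse}) and (\ref{fclose}), on the support of $\rho$ we have
\[
\Delta_{\bar\gamma}N=\tfrac12\e^2\big(\rho+\lambda\Delta u[\rho]+O(\e)\big).
\]
In the notation of \S4.2, the average of $\rho+\lambda\Delta u[\rho]$ over a centered ball is the value of $3(b+\lambda a)$ on its boundary. This is at least $c$ for balls contained in the support. Hence $N'\ge0$ there when $\e$ is small. By (\ref{pressure}), $0\le\varpi\le C\e^4\rho$. So for every $0<m\le\e$, the metric $g_m$ is the field of a ball of perfect fluid with nonnegative pressure, surrounded by vacuum.

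\end{document}
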